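\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\dbarbs}{\bar\partial_b^*}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Closed range in the sharp range of degrees]{Closed range for $\bar\partial_b$ in the sharp range of degrees on CR manifolds of hypersurface type}
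\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to find all degrees in which the weak $Z$ condition forces $\bar\partial_b$ to have closed range on a compact CR manifold $M^{2n-1}\subset\mathbb C^N$ of hypersurface type. We prove that weak $Z(q)$ and weak $Z(n-q)$ imply closed range from $(0,q-1)$-forms to $(0,q)$-forms in $L^2$, in Sobolev spaces, and in $C^\infty$, for every $1\le q\le n-1$. This includes the middle degree $q=n/2$, where $M$ may fail every weak $Y$ condition and where the result was known for three-dimensional $M$. Under weak $Y(q)$ we also compute the dimension of the space of harmonic forms in terms of the singularities enclosed by $M$. The argument combines microlocal estimates on $M$ with $L^2$ estimates on a filling. Examples show that no further degree can be added.
\end{abstract}

\maketitle

\section{Introduction}

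In this paper, we determine the degrees in which the weak $Z$ condition of Harrington and Raich \cite{HR15} implies that the tangential Cauchy--Riemann operator has closed range, and we compute the corresponding spaces of harmonic forms. Throughout, $M\subset\C^N$ is a smooth, compact, orientable CR submanifold of hypersurface type, without boundary, of real dimension $2n-1\ge3$. It need not be pseudoconvex or bound a domain. We say that $\dbarb$ has closed range \emph{in degree $q$} if the range of $\dbarb:L^2_{0,q-1}(M)\to L^2_{0,q}(M)$ is closed.

Coacalle and Raich \cite{CR} assume that $1\le q\le n-2$ and that $M$ satisfies weak $Y(q)$, that is, weak $Z(q)$ and weak $Z(n-1-q)$. They prove closed range in degrees $q$ and $q+1$ and finite dimensionality of the space of harmonic $(0,q)$-forms. We improve their theorem in two ways.

First, closed range in degree $q$ needs only weak $Z(q)$ and weak $Z(n-q)$, and all of $1\le q\le n-1$ is allowed. If $n\neq2q$, closed range under this hypothesis can be recovered by applying \cite{CR} in degree $q$ or $q-1$. In the middle degree $n=2q$ it cannot, because $M$ may fail weak $Y(k)$ for every $k$. We settle this case and show that no other degree can be added. Second, in every degree covered by \cite{CR}, we replace finite dimensionality by a formula for the dimension.

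The $\dbarb$-complex goes back to Kohn and Rossi \cite{KR65}. Closed range on pseudoconvex boundaries is due to Shaw \cite{Sh85}, Boas and Shaw \cite{BS86}, and Kohn \cite{Ko86}. For pseudoconvex $M$ of arbitrary codimension it was proved by Nicoara \cite{Ni06} when $n\ge3$ and by Baracco \cite{Ba12} when $n=2$. Baracco and Tumanov \cite{BT20} allow a $q$-convex ambient manifold. Non-pseudoconvex manifolds are treated under weak $Y(q)$ hypotheses in \cite{HR11,HR15,CR}. Baracco's theorem is the case $n=2$, $q=1$ of Theorem \ref{thm:L2}, and the cases $n=2q\ge4$ are its non-pseudoconvex analogues. Our dimension formula extends Yau's theorem for strictly pseudoconvex $M$ \cite{Ya81} and, for smooth boundaries, the vanishing theorem of \cite{HR15} for boundaries in Stein manifolds.

The argument runs as follows. In the middle degree, the basic estimate holds for $(0,q)$-forms on only one half of the characteristic set, and for $(0,q-1)$-forms on only the other half. Such estimates alone do not give closed range, as Rossi's nonembeddable sphere shows \cite{Bu79}. Following the strategy of \cite{Ko86,BS86,Ba12}, we use the $\dbar$-problem on a complex manifold bounded by $M$. It yields an inequality on $M$ that loses derivatives. The two half estimates then show that forms with small nonzero energy are so regular that interpolation makes the loss harmless. The microlocal norm is modeled on \cite{Ni06,CR}, and the integration by parts in the basic estimates is taken from \cite{HR15}.

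Section \ref{sec:defs} fixes the notation. Section \ref{sec:fill} constructs the filling and the norm $\normm{\cdot}_t$, and Section \ref{sec:basic} contains the basic estimates. We prove Theorem \ref{thm:Sob} in Section \ref{sec:Sob} and Theorems \ref{thm:L2} and \ref{thm:harm} in Section \ref{sec:L2}. Theorem \ref{thm:sharp} is proved with the examples in Section \ref{sec:ex}.

\begin{thm}\label{thm:L2}
Let $n\ge2$ and $1\le q\le n-1$. Suppose that, for some orientation, $M^{2n-1}\subset\C^N$ satisfies weak $Z(q)$ and weak $Z(n-q)$. Then:
\begin{enumerate}
\item $\dbarb:L^2_{0,q-1}(M)\to L^2_{0,q}(M)$ and $\dbarbs:L^2_{0,q}(M)\to L^2_{0,q-1}(M)$ have closed range.
\item The equation $\dbarb u=\alpha\in L^2_{0,q}(M)$ is solvable if and only if $\alpha\perp\ker\dbarbs$. The canonical solution satisfies $\|u\|\le C\|\alpha\|$.
\item The equation $\dbarbs u=\alpha\in L^2_{0,q-1}(M)$ is solvable if and only if $\alpha\perp\ker\dbarb$. The canonical solution satisfies $\|u\|\le C\|\alpha\|$.
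\end{enumerate}
\end{thm}

Weak $Y(q)$ implies this hypothesis for both $q$ and $q+1$, so the closed range of $\Box_b$ and the continuity of the complex Green operator in \cite[Theorem 1.1]{CR} are included. Theorem \ref{thm:L2} is a consequence of the following weighted statement.

\begin{thm}\label{thm:Sob}
Under the hypotheses of Theorem \ref{thm:L2}, the following hold for every $s\ge0$.
\begin{enumerate}[i.]
\item $\dbarb:H^s_{0,q-1}(M)\to H^s_{0,q}(M)$ has closed range.
\item For $\alpha$ in the $L^2$ range, let $\mathcal K_t\alpha$ be the solution of $\dbarb u=\alpha$ with least norm $\normm{u}_t$. For each $\ell$ there is $t_\ell$ such that $\|\mathcal K_t\alpha\|_s\le C\|\alpha\|_s$ whenever $t\ge t_\ell$ and $0\le s\le\ell$, with $C$ independent of $\alpha$.
\item Smooth $\dbarb$-closed $(0,q-1)$-forms are dense in $H^s_{0,q-1}(M)\cap\ker\dbarb$.
\item If a smooth $(0,q)$-form is in the $L^2$ range, then it is $\dbarb$ of a smooth form. In particular, the range is closed in $C^\infty$.
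\end{enumerate}
\end{thm}

A connected $M$ is the boundary of a normal complex space $X$ with finitely many singular points (Proposition \ref{prop:fill}). This singles out the \emph{boundary orientation} of $M$. Let $\pi:Y\to X$ be a resolution of singularities.

\begin{thm}\label{thm:harm}
Let $M$ be connected and satisfy weak $Y(q)$, $1\le q\le n-2$. Then the space $\mathcal H_{0,q}(M)=\ker\dbarb\cap\ker\dbarbs$ and the $\dbarb$-cohomology of $(0,q)$-forms, in $C^\infty$ or in $H^s$ for any $s\ge0$, all have dimension
\[
\sum_{x\in\operatorname{Sing}X}\dim\,(R^q\pi_*\cO_Y)_x .
\]
In particular, every closed $(0,q)$-form is exact if $X$ is smooth or has rational singularities.
\end{thm}

\begin{thm}\label{thm:sharp}
Give $M$ its boundary orientation.
\begin{enumerate}[i.]
\item Let $1\le q,r\le n-1$. Weak $Z(r)$ implies closed range in degree $q$ for all $M$ if and only if $r\le q\le n-r$.
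\item If $n=2$, then $\dbarb$ has closed range in $C^\infty$ if and only if $M$ is pseudoconvex.
\end{enumerate}
\end{thm}

Thus the hypothesis of Theorem \ref{thm:Sob} is necessary when $n=2$. For $n\ge3$ we obtain the optimal range of degrees, but not a geometric characterization of closed range on an individual manifold.

\section{Definitions and Notation}\label{sec:defs}

\subsection{CR manifolds and $\dbarb$}
The bundle $T^{1,0}M=T^{1,0}\C^N\cap\C TM$ has rank $n-1$. We scale the Euclidean metric so that the $\p/\p z_a$ are orthonormal, and we set $\vp=|z|^2$. The components of $M$ can be treated separately, so we assume that $M$ is connected.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms. Let $\Lambda=(1+\Delta)^{1/2}$, where $\Delta$ is the Laplacian of a unitary connection on $(0,k)$-forms, and put $\|u\|_s=\|\Lambda^su\|$. On $H^s$ the operator $\dbarb$ has domain $\{u\in H^s:\dbarb u\in H^s\}$. By Friedrichs' lemma, smooth forms are dense in this domain for the graph norm. The same holds for $\dbarbs$ and for perturbations of order zero.

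\subsection{The Levi form}
Let $L_1,\dots,L_{n-1}$ be a local orthonormal frame of $T^{1,0}M$ with dual frame $\omega_1,\dots,\omega_{n-1}$. An orientation of $M$ determines a purely imaginary unit vector field $T$ orthogonal to $T^{1,0}M\oplus T^{0,1}M$. The Levi form $c=(c_{jl})$ is defined by
\begin{equation}\label{eq:bracket}
[L_j,\bar L_l]=c_{jl}T+\sum_i\big(d^i_{jl}L_i+\tilde d^i_{jl}\bar L_i\big).
\end{equation}
The sign of $T$ is chosen so that $c$ is a positive multiple of $(\p\dbar\rho(L_j,\bar L_l))$ when $M$ is oriented as the boundary of $\{\rho<0\}$. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $c$. If $e_j$ denotes exterior multiplication by $\bar\omega_j$, then the eigenvalues of $c^{[k]}=\sum c_{jl}e_le_j^*$ on $(0,k)$-forms are the sums of $k$ of the $\mu_j$.

\begin{defn}[\cite{HR15}]
For $0\le q\le n-1$, $M$ satisfies \emph{weak $Z(q)$} if it carries a smooth Hermitian tensor $\Upsilon=\sum b_{jl}L_j\otimes\bar L_l$ such that, at every point,
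\begin{enumerate}[(A)]
\item $0\le(b_{jl})\le I$;
\item $\mu_1+\dots+\mu_q\ge c(\Upsilon):=\sum b_{jl}c_{jl}$;
\item $\tr\Upsilon\neq q$.
\end{enumerate}
\end{defn}

The next two observations are from \cite[Section 2]{HR15}.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[(i)]
\item Weak $Z(q)$ for one orientation is equivalent to weak $Z(n-1-q)$ for the other.
\item Suppose that $M$ satisfies weak $Z(r)$ and that $c$ is positive definite at some point. Then $r\ge1$, and $\tr\Upsilon<r$ and $\mu_r\ge0$ everywhere. Hence the same $\Upsilon$ gives weak $Z(k)$ for $r\le k\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $\Upsilon$ by $I-\Upsilon$. For (ii), diagonalize $c$ and set $\mu_0=\mu_1$. By (A) and (B),
\[
0\le\sum_{j\le r}(1-b_{jj})\mu_j-\sum_{j>r}b_{jj}\mu_j\le\mu_r(r-\tr\Upsilon).
\]
By (C), $\tr\Upsilon<r$ at the definite point, and therefore everywhere by connectedness. The remaining assertions follow.
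\end{proof}

\section{The Filling and Pseudodifferential Operators}\label{sec:fill}

\subsection{The filling}
We use the following results. In (F3)--(F5), $H\subset\C^n$ is a smooth real hypersurface with local sides $\Omega^\pm$.
\begin{enumerate}[({F}1)]
\item There is a bounded irreducible $n$-dimensional subvariety $V$ of $\C^N\setminus M$, of finite volume, with $d[V]=\pm[M]$ (Harvey and Lawson \cite[Theorem I]{HL75}).
\item A closed locally rectifiable current of bidimension $(n,n)$ whose support has Hausdorff $(2n+1)$-measure zero is a holomorphic chain (Harvey and Shiffman \cite{HS74}).
\item A smooth CR function on $H$ is locally a difference $g^+-g^-$, where $g^\pm$ is holomorphic on $\Omega^\pm$ and smooth up to $H$ \cite{AH72}.
\item If $H$ contains no germ of a complex hypersurface through $x$, then for one of the two sides, every holomorphic function on that side extends across $x$ (Tr\'epreau \cite{Tr86}).
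\item If a CR function on $H$ extends holomorphically near one point of a connected complex submanifold contained in $H$, then it does so near every point of that submanifold (Hanges and Treves \cite{HT83}).
\end{enumerate}
Baracco \cite{Ba12,Ba12b} combines (F4) and (F5) to complexify $M$ locally on one side, and he uses pseudoconvexity to know which side this is. Since we do not have pseudoconvexity, we give a full proof of the statement that we need.

\begin{prop}\label{prop:fill}
There are a compact normal complex space $\bar X=X\cup M$ with smooth boundary $M$ and a map $\iota:\bar X\to\C^N$ with finite fibers such that $\iota$ is holomorphic on $X$, is the identity on $M$, and is a smooth embedding near $M$. The set $S$ where $X$ is singular or $\iota$ is not an immersion is finite. For the boundary orientation, $c$ is positive definite at some point.
\end{prop}

\begin{proof}
Orient $M$ so that $d[V]=[M]$. A \emph{half} at $x\in M$ is a germ at $x$ of a smooth submanifold $\Gamma\subset\C^N$ with boundary $M$ and complex interior. It is positive or negative according as $d[\Gamma]=\pm[M]$.

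Take affine coordinates $(z,w)\in\C^n\times\C^{N-n}$ centered at $x$ such that $z$ is injective on the complex span of $T_xM$. Near $x$, $M$ is the graph of a CR map $g$ over a hypersurface $H\subset\C^n$. Label the sides so that $d[\Omega^+]=[H]$. A positive (negative) half is the graph of a holomorphic extension of $g$ to $\Omega^+$ (to $\Omega^-$) that is smooth up to $H$. In particular it is unique.

\emph{Step 1: a negative half at $x$ gives a positive half.} Let $\Gamma$ be negative. Near $x$, the positive current $[V]+[\Gamma]$ is closed. By (F2), $\Gamma$ lies in an $n$-dimensional analytic germ. For generic coordinates as above, $z$ is finite on this germ. Each component $G$ of the extension of $g$ to $\Omega^-$ then satisfies $P(z,G)=0$ for a monic polynomial $P\in\C\{z\}[\lambda]$.

The Taylor series $h\in\C[[z]]$ of $G$ at $0$ is a root of $P$. It converges, because $P$ has finitely many roots and $h$ is approximated to every order by convergent ones \cite{Ar68}. Write $P=(\lambda-h)^jP_1$ with $P_1(z,h)\not\equiv0$. The holomorphic function $P_1(z,G)$ has a nonzero Taylor series, so $(G-h)^jP_1(z,G)=0$ forces $G=h$. Thus $g$ extends to a full neighborhood of $0$.

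\emph{Step 2: there is a positive half at every point.} The set $K$ of points without one is compact. Suppose that it is nonempty, and let $x\in K$ maximize $\vp|_K$. Near $x$ write $g=g^+-g^-$ as in (F3). A positive half exists at a point exactly when $g^-$ extends across that point, and a negative half exists if $g^+$ does. By Step 1, neither $g^+$ nor $g^-$ extends across $0$. By (F4), $H$ contains a complex hypersurface through $0$, and by (F5), $g^-$ extends across none of its points. Its graph is then a complex manifold of positive dimension in $K$ on which $\vp$ has a maximum. This is impossible.

\emph{Step 3: gluing.} By uniqueness and compactness, the positive halves form a closed submanifold $\Gamma\cong M\times[0,1)$ of a bounded neighborhood $\mathcal N$ of $M$. By (F2), $[V]-[\Gamma]=\sum k_i[V_i]$ in $\mathcal N$, with distinct irreducible subvarieties $V_i$ and integers $k_i\ne0$.

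No $V_i$ is contained in $\Gamma$. Otherwise it would equal $\Gamma$, whereas $d[\Gamma]\neq0$. Since the chain equals $[V]$ outside $\Gamma$, every $k_i$ is $1$. Put $V'=\bigcup V_i$. In $\mathcal N\setminus M$ we have $[V]=[\Gamma]+[V']$, and $\Gamma$ and $V'$ have no common component there because $[V]$ has multiplicity one.

Consequently, over $\mathcal N\setminus M$ the normalization of $V$ agrees with the disjoint union of $\Gamma$ and the normalization of $V'$. Gluing these two spaces gives $\bar X$ and a proper map $\iota:\bar X\to\C^N$ with finite fibers and bounded image. So $\bar X$ is compact. The set $S$ is a compact analytic set that is mapped finitely into $\C^N$, so it is finite.

Finally, $\vp\circ\iota$ attains its maximum at a point $x\in M$. If $\rho$ is a defining function, then $d\vp=\lambda\,d\rho$ at $x$ with $\lambda\ge0$, and the Hessian of $\vp-\lambda\rho$ is nonpositive on $T_xM$. Hence $\lambda\p\dbar\rho\ge\p\dbar\vp>0$ on $T_x^{1,0}M$.
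\end{proof}

From now until the end of Section \ref{sec:L2}, $M$ has the boundary orientation and satisfies weak $Z(r)$. By Lemma \ref{lem:Z}, the hypothesis of Theorem \ref{thm:L2}, for either orientation, gives this with $r=\min(q,n-q)$. Weak $Y(q)$ gives it with $r=\min(q,n-1-q)$. We fix $\Upsilon$ and $\delta>0$ with $\tr\Upsilon\le r-\delta$.

\subsection{The resolution}
By Hironaka's theorem there is a resolution $\pi:Y\to X$, composed of blow-ups with centers over $S$, such that $E=\pi^{-1}(S)$ is the zero set of a $\pi$-ample invertible ideal sheaf $\cI\subset\cO_Y$. The sheaves $R^k\pi_*\cO_Y$ do not depend on the resolution, and for $k\ge1$ they vanish at smooth points of $X$.

Give $\cI$ a metric that has positive curvature near $E$ and is trivial near $M$, and multiply it by $e^{-\kappa\vp\circ\iota\circ\pi}$ with $\kappa$ large. Its curvature is then a K\"ahler form on $\bar Y=Y\cup M$, equal to $\kappa\,i\p\dbar\vp$ near $M$. We use this metric on $\bar Y$, and $\rho$ denotes the signed distance to $M$. Near each boundary point, $\bar Y$ is one side of a smooth hypersurface in $\C^n$, so the density lemmas of \cite{Ho65} apply.

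\subsection{Pseudodifferential operators and norms}
The characteristic set $\Sigma$ consists of the nonzero covectors that annihilate $T^{1,0}M\oplus T^{0,1}M$. It splits into two parts $\Sigma^\pm$, on which the symbol of $T$ satisfies $\pm\sigma(T)>0$. Fix closed conic neighborhoods $\mathcal C^\pm$ of $\Sigma^\pm$ with the same property.

Choose classical pseudodifferential operators $\Theta,\Psi^\pm,\tilde\Psi^\pm$ of order zero that preserve degree and have scalar principal symbols independent of the degree. Writing $\equiv$ for microlocal equality, we require that
\begin{itemize}
\item $\Theta\equiv I$ near $\mathcal C^+$ and $\Theta\equiv0$ near $\mathcal C^-$;
\item $\Psi^\pm\equiv I$ near $\Sigma^\pm$, $\tilde\Psi^\pm\equiv I$ near $\WF(\Psi^\pm)$, and $\WF(\tilde\Psi^\pm)\subset\mathcal C^\pm$.
\end{itemize}
Put $\Psi^0=I-\Psi^+-\Psi^-$. For $t>0$ define
\[
W=\Theta^*e^{-t\vp/2}\Theta+(I-\Theta)^*e^{t\vp/2}(I-\Theta),\qquad\normm{u}_t=\|Wu\|.
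\]
The operator $W$ is elliptic of order zero, self-adjoint, and positive definite. Hence it is an automorphism of every $H^s$, and $W^{-1}$ is pseudodifferential. We work with
\[
D=W\dbarb W^{-1},\qquad\cD=D+D^*,\qquad\Box=\cD^2=DD^*+D^*D .
\]
The difference $D-\dbarb$ has order zero. Near $\mathcal C^\pm$ we have $D\equiv D_{\pm t}$, where $D_\tau=\dbarb+\frac\tau2\dbarb\vp\wedge$. The operators $\cD$ and $\Box$ are elliptic off $\Sigma$, and the wave front sets of $\Psi^0$, $[D,\Psi^\pm]$, $[D^*,\Psi^\pm]$, and $[\Box,\Psi^\pm]$ do not meet $\Sigma$.

\section{The Basic Estimates}\label{sec:basic}

Call $(k,+)$ \emph{admissible} if $k\ge r$, and call $(k,-)$ admissible if $k\le n-1-r$.

\begin{prop}\label{prop:M}
There is a constant $C$ such that, for large $t$, admissible $(k,\pm)$, and $u\in H^1_{0,k}(M)$,
\[
t\|u\|^2\le C\|\cD u\|^2+C_t\big(\|(I-\tilde\Psi^\pm)u\|_1^2+\|u\|_{-1/2}^2\big).
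\]
\end{prop}

\begin{proof}
Let $\tau\in\mathbb R$, let $\Upsilon'=(b_{jl})$ satisfy (A), and let $u$ be smooth and supported where the frame $L_j$ is defined. Put $Z_j=\bar L_j+\frac\tau2\bar L_j\vp$, so that $Z_j^*=-L_j+\frac\tau2L_j\vp+\sigma_j$ with $\sigma_j$ independent of $\tau$. We write $\cR$ for any combination of the $Z_j$, the $Z_j^*$, and $1$ with smooth matrix coefficients independent of $\tau$.

Set $\nu=\Rre\sum z_aT\bar z_a$. Since the $z_a$ are CR functions, \eqref{eq:bracket} gives
\[
(\bar L_lL_j+L_j\bar L_l)\vp=2\delta_{jl}+2\nu c_{jl}-\sum_i\big(d^i_{jl}L_i\vp-\tilde d^i_{jl}\bar L_i\vp\big).
\]
Therefore
\begin{equation}\label{eq:comm}
[Z_l,Z_j^*]=c_{jl}(T+\tau\nu)+\tau\delta_{jl}+\cR .
\end{equation}
The operator $D'=\sum e_jZ_j$ differs from $D_\tau$ by a matrix function independent of $\tau$, and
\[
\|D'u\|^2+\|D'^*u\|^2=\sum\|Z_ju\|^2+\sum(e_le_j^*[Z_l,Z_j^*]u,u).
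\]
Let $N_-=\sum(b_{jl}Z_lu,Z_ju)$ and $N_+=\sum(b_{jl}Z_j^*u,Z_l^*u)$. Integration by parts shows that $N_-=N_+-\sum(b_{jl}[Z_l,Z_j^*]u,u)+(\cR u,u)$. With $P=c^{[k]}-c(\Upsilon')$ and $N=(\sum\|Z_ju\|^2-N_-)+N_+$, we obtain from \eqref{eq:comm}
\[
\|D'u\|^2+\|D'^*u\|^2=N+\Rre(P(T+\tau\nu)u,u)+\tau((k-\tr\Upsilon')u,u)+\Rre(\cR u,u).
\]

To estimate the last term, first convert each $Z_l^*$ into $Z_l$ by taking adjoints. Then split $Z_l=\sum_j(\delta_{lj}-b_{lj})Z_j+\sum_jb_{lj}Z_j$ and integrate the second sum by parts. Since $(I-b)^2\le I-b$ and $b^2\le b$,
\[
\sum_l\Big\|\sum_j(\delta_{lj}-b_{lj})Z_ju\Big\|^2+\sum_l\Big\|\sum_j\bar b_{lj}Z_j^*u\Big\|^2\le N .
\]
Hence $|(\cR u,u)|\le N+C\|u\|^2$. Now let $T$ act on forms through a fixed connection. Summing over a partition of unity with $\sum\zeta_i^2=1$, we get, for all smooth $u$ and with $C$ independent of $\tau$,
\begin{equation}\label{eq:pre}
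\Rre(P(T+\tau\nu)u,u)+\tau((k-\tr\Upsilon')u,u)\le C\big(\|D_\tau u\|^2+\|D_\tau^*u\|^2+\|u\|^2\big).
\end{equation}

For the sign $+$, take $\tau=t$ and $\Upsilon'=\Upsilon$. For the sign $-$, take $\tau=-t$ and $\Upsilon'=I-\Upsilon$. By Lemma \ref{lem:Z}, applied in degree $k$ or $n-1-k$, we have $P'=\pm P\ge0$. The left side of \eqref{eq:pre} is then at least $\Rre(P'(\pm T+t\nu)u,u)+\delta t\|u\|^2$.

Choose an invertible, elliptic, self-adjoint $A$ of order $1/2$ whose principal symbol is scalar and equals $(\pm\sigma(T))^{1/2}$ near $\mathcal C^\pm$. Put $A_t=A+\frac t4(\nu A^{-1}+A^{-1}\nu)$. Then
\[
\pm T+t\nu=A_t^2+B+B'+B_t'',
\]
where $B$ has order zero and is independent of $t$, $B'$ has order one and wave front set disjoint from $\mathcal C^\pm$, and $B_t''$ has order $-1$. The double commutator $[[P',A_t],A_t]$ has order $-1$, so
\[
\Rre(P'A_t^2u,u)=(P'A_tu,A_tu)+\tfrac12([[P',A_t],A_t]u,u)\ge-C_t\|u\|_{-1/2}^2 .
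\]
Finally, $B'$, $D-D_{\pm t}$, and $D^*-D_{\pm t}^*$ become smoothing when composed with $\tilde\Psi^\pm$. Their values at $u$ are therefore bounded in $L^2$ by $C_t(\|(I-\tilde\Psi^\pm)u\|_1+\|u\|_{-1})$. Insert these bounds in \eqref{eq:pre} and take $t$ large.
\end{proof}

On $Y$, let $L$ be either $\cO_Y$ or the canonical bundle $K_Y$, and give $\dbar$ its maximal $L^2$ domain.

\begin{prop}\label{prop:Y}
There is a constant $C$ such that, for large $m$ and $r\le k\le n$, every $(0,k)$-form $u\in\Dom\dbar\cap\Dom\dbar^*$ on $Y$ with values in $L\otimes\cI^m$ satisfies
\[
m\|u\|^2\le C\big(\|\dbar u\|^2+\|\dbar^*u\|^2\big).
\]
\end{prop}

\begin{proof}
By density we may assume that $u$ is smooth on $\bar Y$. We normalize $c$ to be $\p\dbar\rho$ on $T^{1,0}M$, which does not affect (B). Error terms below are uniform in $m$. The Morrey--Kohn--H\"ormander identity reads
\[
\|\dbar u\|^2+\|\dbar^*u\|^2=\|\overline\nabla u\|^2+mk\|u\|^2+\int_M\langle c^{[k]}u,u\rangle+O(\|u\|^2).
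\]
Extend $\Upsilon$ to a tensor $b^{j\bar l}$ supported in a collar, with $0\le\Upsilon\le I$, $\tr\Upsilon\le r-\delta$, and $\sum_jb^{j\bar l}\rho_j=0$. The vector field $\xi^j=\sum_l\nabla_{\bar l}b^{j\bar l}$ then satisfies $\xi\rho=-c(\Upsilon)$ on $M$.

Put $N_-=\int\sum b^{j\bar l}\langle\nabla_{\bar l}u,\nabla_{\bar j}u\rangle$ and $N_+=\int\sum b^{j\bar l}\langle\nabla_ju,\nabla_lu\rangle$. Integrating each by parts produces no boundary term and gives
\[
N_--N_+=-m\int_Y\tr\Upsilon\,|u|^2-(\nabla_{\bar\xi}u,u)+(\nabla_\xi u,u)+O(\|u\|^2).
\]
A further integration by parts gives
\[
(\nabla_\xi u,u)=-\int_Mc(\Upsilon)|u|^2-(u,\nabla_{\bar\xi}u)+O(\|u\|^2).
\]
Split $\xi=(I-\Upsilon)\xi+\Upsilon\xi$ and note that $\Upsilon\xi$ is tangent to $M$. As in the preceding proof, $2|(\nabla_{\bar\xi}u,u)|\le\|\overline\nabla u\|^2-N_-+N_++C\|u\|^2$. Thus
\[
\|\dbar u\|^2+\|\dbar^*u\|^2\ge(\delta m-C)\|u\|^2+\int_M\langle(c^{[k]}-c(\Upsilon))u,u\rangle .
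\]
The last integral is nonnegative by Lemma \ref{lem:Z}. For $k=n$ it vanishes.
\end{proof}

Let $H^k(L)$ be the cohomology of the $L^2$ complex on $Y$ with values in $L$. Let
\[
R^k(L)=\bigoplus_{x\in S}(R^k\pi_*L)_x=\varinjlim H^k(U,L),
\]
where $U$ runs over the neighborhoods of $E$. For $k\ge1$ this space is finite dimensional by Grauert's direct image theorem, and $R^k(K_Y)=0$ by the Grauert--Riemenschneider theorem \cite{GR70,Ta85}.

We denote by $\dbar_c$ the transpose, for the pairing $\int_Yu\wedge v$, of $\dbar$ acting on $(n,*)$-forms. Thus a $(0,k)$-form $u\in\Dom\dbar$ lies in $\Dom\dbar_c$ if and only if
\[
\int_Y\dbar u\wedge\psi+(-1)^ku\wedge\dbar\psi=0
\]
for all $(n,n-k-1)$-forms $\psi$ that are smooth on $\bar Y$. This holds if $u$ is smooth and its tangential restriction to $M$ is zero.

\begin{cor}\label{cor:Y}
\begin{enumerate}[(i)]
\item For $k\ge r$, the restriction map $H^k(L)\to R^k(L)$ is injective, and $\dbar$ has closed range in degree $k$.
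\item For $1\le k\le n-r$, every $\dbar_c$-closed $(0,k)$-form is $\dbar_c$-exact, and $\dbar_c$ has closed range in degree $k+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $h$ be closed and equal to $\dbar v$ near $E$. For a suitable cutoff $\chi$, the form $h-\dbar(\chi v)$ vanishes near $E$, so it can be regarded as having values in $L\otimes\cI^m$. It is exact by Proposition \ref{prop:Y}. Hence $H^k(L)$ injects into a finite dimensional space, which implies closed range. In particular $H^j(K_Y)=0$ for $r\le j\le n$. Transposing this statement for $j=n-k$ and $j=n-k+1$ gives (ii).
\end{proof}

\section{The Proof of Theorem \ref{thm:Sob}}\label{sec:Sob}

In this section $r\le q\le n-r$, so that $(q,+)$ and $(q-1,-)$ are admissible.

\subsection{An inequality with loss of derivatives}
Fix a continuous linear extension operator $\cE$ from $H^{1/2}$ forms on $M$ to $H^1$ forms on $Y$ that preserves smoothness.

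\begin{lemma}\label{lem:link}
Let $f$ and $\eta$ be smooth $(0,q)$-forms on $M$.
\begin{enumerate}[(i)]
\item If $\cE f-v=\dbar U$ with $v\in\Dom\dbar_c$ and $U\in L^2$, then
\[
|(f,\eta)|\le C(\|U\|+\|\dbar U\|)\|\dbarbs\eta\|_1.
\]
\item If $f=\dbarb g$ with $g$ smooth, then such $v$ and $U$ exist, and
\[
|(f,\eta)|\le C\|f\|_1\|\dbarbs\eta\|_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the $(n,n-1-q)$-form on $M$ such that $\int_M\alpha\wedge\psi=(\alpha,\eta)$ for all $\alpha$. By Stokes' theorem, $\dbarb\psi$ corresponds in the same way to $\pm\dbarbs\eta$. Put $\tilde\psi=\cE\psi$ and $\theta=\cE\dbarb\psi$. Since $v\in\Dom\dbar_c$ and $\cE f-v$ is closed, Stokes' theorem gives
\[
(f,\eta)=(-1)^q\int_Y\dbar U\wedge\dbar\tilde\psi .
\]
The smooth form $\dbar\tilde\psi-\theta$ restricts to zero on $M$, so $\int_Y\dbar U\wedge(\dbar\tilde\psi-\theta)=\pm\int_YU\wedge\dbar\theta$. Hence $|(f,\eta)|\le C(\|\dbar U\|\|\theta\|+\|U\|\|\dbar\theta\|)$, which proves (i).

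For (ii), the form $e=\cE f-\dbar\cE g$ lies in $\Dom\dbar_c$, and $\dbar_ce=\dbar\cE f$. By Corollary \ref{cor:Y}(ii) there is $v$ with $\dbar_cv=\dbar\cE f$ and $\|v\|\le C\|f\|_1$, and moreover $e-v$ is exact. So $\cE f-v=\dbar\cE g+(e-v)$ is exact. By Corollary \ref{cor:Y}(i) it equals $\dbar U$ with $\|U\|\le C\|\cE f-v\|\le C\|f\|_1$. Now apply (i).
\end{proof}

Since $D^*=W^{-1}\dbarbs W$, part (ii) and continuity give
\begin{equation}\label{eq:link}
|(Dg,f)|\le C_t\|Dg\|_1\|D^*f\|_1,\qquad g\in H^2_{0,q-1}(M),\quad f\in H^2_{0,q}(M).
\end{equation}

\subsection{Microlocal regularity}
Let $\cV_k\subset L^2_{0,k}(M)$ be the spectral subspace of the self-adjoint operator $\Box$ for the interval $[0,1]$. The operators $D$ and $D^*$ map $\cV_k$ into $\cV_{k+1}$ and $\cV_{k-1}$ with norm at most one. By ellipticity, any operator whose wave front set misses $\Sigma$ is bounded from $\cV_k$ to every $H^s$.

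\begin{lemma}\label{lem:reg}
For each integer $\ell\ge4$ there is $t_\ell$ such that the following hold for $t\ge t_\ell$, $0\le s\le\ell$, and admissible $(k,\pm)$.
\begin{enumerate}[(i)]
\item If $v\in L^2_{0,k}(M)$ and $\Box v=a+\cD b$ as distributions, with $a,b\in H^s$, then
\[
\|\Psi^\pm v\|_s+\|\Psi^\pm\cD v\|_s\le C(\|a\|_s+\|b\|_s+\|v\|).
\]
\item If $v\in\cV_k$, then $\|\Psi^\pm v\|_\ell\le C\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\epsilon\le1$ let $J=\Lambda^s(1+\epsilon\Lambda)^{-\ell-2}$. All constants below are independent of $\epsilon$. Put $w=\Psi^\pm v$ and $u=Jw\in H^2$, and write
\[
J\cD J^{-1}=\cD+K_1,\qquad J^{-1}\cD J=\cD+K_2 .
\]
Conjugation by $J^{\pm1}$ changes a pseudodifferential operator by a term of one order less, uniformly in $\epsilon$. The operator $\cD$ depends on $t$ only through a term of order zero. Therefore $\|K_iu\|\le C_\ell\|u\|+C_t\|u\|_{-1}$, with $C_\ell$ independent of $t$.

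The operators $(I-\tilde\Psi^\pm)J\Psi^\pm$ are uniformly smoothing. Also $\|u\|_{-1/2}\le\varepsilon\|u\|+C_\varepsilon\|v\|$ for every $\varepsilon>0$, by interpolation. So Proposition \ref{prop:M} shows that, once $t$ is large in terms of $\ell$,
\begin{equation}\label{eq:small}
\|u\|+\|K_1u\|+\|K_2u\|\le\tfrac1{10}\|\cD u\|+C_t\|v\| .
\end{equation}
If $\Box w=a_1+\cD b_1$, then pairing with $Ju$ gives
\begin{equation}\label{eq:pair}
\big((\cD+K_1)u,(\cD+K_2)u\big)=(Ja_1,u)+\big(Jb_1,(\cD+K_2)u\big).
\end{equation}
From \eqref{eq:small} and \eqref{eq:pair} we get $\|\cD u\|\le\frac25\|Ja_1\|+C(\|Jb_1\|+\|v\|)$. Since $J\cD w=(\cD+K_1)u$, it follows that
\begin{equation}\label{eq:core}
2\|Jw\|+\|J\cD w\|\le\|Ja_1\|+C(\|Jb_1\|+\|v\|).
\end{equation}

For (i), take $b_1=\Psi^\pm b$ and $a_1=\Psi^\pm a+[\Psi^\pm,\cD]b+[\Box,\Psi^\pm]v$. Off $\Sigma$, ellipticity shows that $v$ is microlocally in $H^{s+1}$. Thus $a_1$ and $[\cD,\Psi^\pm]v$ are bounded in $H^s$ by the right side of (i). Let $\epsilon\to0$ in \eqref{eq:core}.

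For (ii), take $s=\ell$, $b_1=0$, and $a_1=\Psi^\pm\Box v+[\Box,\Psi^\pm]v$. Then \eqref{eq:core} gives
\[
2\|J\Psi^\pm v\|\le\|J\Psi^\pm\Box v\|+C\|v\| .
\]
Let $\gamma$ be the norm of $J\Psi^\pm:\cV_k\to L^2$, which is finite. Since $\Box$ is a contraction of $\cV_k$, we have $2\gamma\le\gamma+C$. Hence $\gamma\le C$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Closed range in $L^2$}
Fix $\ell\ge4$ and $t\ge t_\ell$. For $g\in\cV_{q-1}$, write
\[
Dg=\Psi^+Dg+D\Psi^-g+[\Psi^-,D]g+\Psi^0Dg .
\]
Apply Lemma \ref{lem:reg}(ii) to $Dg\in\cV_q$ with the sign $+$ and to $g$ with the sign $-$. The last two terms are controlled by ellipticity. The same reasoning, with the signs exchanged, applies to $D^*$. We obtain
\begin{equation}\label{eq:three}
\|Dg\|_3\le C\|g\|\quad(g\in\cV_{q-1}),\qquad\|D^*f\|_3\le C\|f\|\quad(f\in\cV_q).
\end{equation}

Suppose that $D$ does not have closed range in degree $q$. Then the spectrum of $D^*D$ on $(0,q-1)$-forms contains $\mu^2$ for arbitrarily small $\mu>0$. Let $g$ be a unit vector in the spectral subspace of $D^*D$ for $[\mu^2/4,4\mu^2]$, and put $f=Dg$. Then $D^*g=0$, $g\in\cV_{q-1}$, $f\in\cV_q$, and
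\[
\mu/2\le\|f\|\le2\mu,\qquad\|D^*f\|\le4\mu^2 .
\]
Also $g=D^*f'$ with $f'=D(D^*D)^{-1}g\in\cV_q$. By \eqref{eq:three}, $g\in H^3$, $\|f\|_3\le C$, and $\|D^*f\|_3\le C\mu$. The interpolation inequality $\|\cdot\|_1\le\|\cdot\|^{2/3}\|\cdot\|_3^{1/3}$ now gives
\[
\|f\|_1\le C\mu^{2/3},\qquad\|D^*f\|_1\le C\mu^{5/3}.
\]
By \eqref{eq:link},
\[
\mu^2/4\le(Dg,f)\le C\mu^{7/3},
\]
which is false for small $\mu$. Hence $D$, and with it $\dbarb$, has closed range in degree $q$.

\subsection{Regularity of the canonical solution}
Let $f\in H^s$ lie in the range of $D$, where $0\le s\le\ell$. Since the range is closed, it contains a form $v$ with $DD^*v=f$ and $\|v\|+\|D^*v\|\le C\|f\|$. The solution of $Du=f$ with least norm is $u=D^*v=\cD v$.

We have $\Box v=f$, so Lemma \ref{lem:reg}(i) for $(q,+)$ bounds $\|\Psi^+u\|_s$. We have $\cD u=f$ and $\Box u=\cD f$, so the same lemma for $(q-1,-)$ bounds $\|\Psi^-u\|_s$, and ellipticity bounds $\|\Psi^0u\|_s$. Thus $\|u\|_s\le C\|f\|_s$. Conjugating by $W$ proves part ii. It also shows that the range in $H^s$ is the intersection of $H^s$ with the $L^2$ range, which proves part i.

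Parts iii and iv follow by the approximation argument of Kohn and H\"ormander \cite{Ko73}. Let $h\in H^s_{0,q-1}(M)$ be closed, and let $\ell>s$ and $t\ge t_\ell$. Choose smooth $h_j$ with $h_j\to h$ and $\dbarb h_j\to0$ in $H^s$. The forms $h_j-\mathcal K_t\dbarb h_j$ are closed, lie in $H^\ell$, and tend to $h$ in $H^s$. Repeating this at successive Sobolev levels with summable errors gives iii.

If $\alpha$ is smooth and lies in the $L^2$ range, then by ii there are solutions $u_j\in H^j$ for every $j$. By iii we may add smooth closed forms to them, one after another, so that $\|u_{j+1}-u_j\|_j\le2^{-j}$. Their limit is a smooth solution. This proves iv. \qed

\section{Proofs of Theorems \ref{thm:L2} and \ref{thm:harm}}\label{sec:L2}

Theorem \ref{thm:L2} follows from Theorem \ref{thm:Sob} with $s=0$ and the closed range theorem \cite[Theorem 1.1.1]{Ho65}.

For Theorem \ref{thm:harm} we have $r\le q\le n-1-r$. Thus Section \ref{sec:Sob} applies in degrees $q$ and $q+1$, and both $(q,+)$ and $(q,-)$ are admissible.

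\begin{lemma}\label{lem:rep}
Every class in $R^q(\cO_Y)$ is the restriction of a closed $(0,q)$-form with coefficients in $H^1(Y)$.
\end{lemma}

\begin{proof}
Represent the class by a smooth closed form $\alpha$ near $E$, and let $\chi$ be a cutoff equal to $1$ near $E$. The form $a=\dbar(\chi\alpha)$ has compact support in $Y\setminus E$. Regard it as having values in $\cI^m$, with $m$ large, and put $\cD_m=\dbar+\dbar^*$.

By Proposition \ref{prop:Y} we can solve the $\dbar$-Neumann problem $\cD_m^2w=a$. The form $\beta=\cD_mw=\dbar^*w$ is smooth in $Y$ and satisfies $\dbar\beta=a$ and $\dbar^*\beta=0$. Near $E$ it is closed. It is also exact there, since $R^q\pi_*\cI^m=0$ for large $m$ by relative Serre vanishing. Hence $\chi\alpha-\beta$ is a closed extension of the class, and it remains to show that $\beta\in H^1$ near $M$.

In a collar, split forms into their tangential and normal parts, and identify each part unitarily with a form on $M$ depending on $\rho$. After absorbing the weight and the volume density, we have
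\[
\cD_m=\sigma\p_\rho+\cD'+mB .
\]
Here $\sigma$ is a constant invertible matrix that exchanges the two parts, $\cD'$ is a tangential differential operator of order one, and $B$ is a matrix function. All three are independent of $m$.

Let $J=\Lambda(1+\epsilon\Lambda)^{-3}$ act tangentially on each part. It commutes with $\sigma\p_\rho$ and preserves the boundary condition, so it preserves $\Dom\cD_m$. Put $w'=\zeta(\rho)w$, where $\zeta$ is a cutoff equal to $1$ near $M$, and put $u=Jw'$. The form $a_1=\cD_m^2w'$ is smooth and vanishes near $M$.

Identity \eqref{eq:pair} holds for $\cD_m$ with $b_1=0$, and now $\|K_iu\|\le C\|u\|+C_m\|w'\|$. For large $m$, Proposition \ref{prop:Y} gives \eqref{eq:small} with $w'$ in place of $v$. So $\|J\cD_mw'\|$ is bounded as $\epsilon\to0$, and the tangential derivatives of $\beta$ are in $L^2$ near $M$. Since $\cD_m\beta=0$ there, so is $\p_\rho\beta$.
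\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
Let $H^q_\infty$ be the $\dbarb$-cohomology of smooth $(0,q)$-forms. If $f$ is smooth and closed, then $\dbar\cE f$ is $\dbar_c$-closed and has degree $q+1\le n-r$. By Corollary \ref{cor:Y}(ii) it equals $\dbar_cv$ for some $v$. Put
\[
\Phi f=[\cE f-v]\in H^q(\cO_Y).
\]
By the same corollary this class does not depend on $v$, and by Lemma \ref{lem:link}(ii) it vanishes when $f$ is exact. Thus $\Phi$ is defined on $H^q_\infty$.

Suppose that $\Phi f=0$. By Lemma \ref{lem:link}(i), $(f,\eta)=0$ for all $\eta\in H^2$ with $\dbarbs\eta=0$. By Lemma \ref{lem:reg}(ii), used with both signs, $\ker\Box\subset H^4$ in degree $q$. Taking $\eta\in W\ker\Box$, we see that the $D$-closed form $Wf$ is orthogonal to $\ker\Box$. Since $D$ has closed range, $Wf$ is $D$-exact. By Theorem \ref{thm:Sob}.iv, $f$ is zero in $H^q_\infty$.

Together with Corollary \ref{cor:Y}(i), this shows that $H^q_\infty\to R^q(\cO_Y)$ is injective. In particular $H^q_\infty$ is finite dimensional. By Theorem \ref{thm:Sob} in degrees $q$ and $q+1$, the cohomology in $H^s$ is Hausdorff, and $H^q_\infty$ injects into it with dense image. So the two are isomorphic. For $s=0$ they are isomorphic to $\mathcal H_{0,q}(M)$.

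To prove surjectivity, represent a class in $R^q(\cO_Y)$ by a closed form $h\in H^1(Y)$, using Lemma \ref{lem:rep}. Its restriction to $M$ is closed and lies in $H^{1/2}$. By the preceding paragraph this restriction equals $f+\dbarb g$, with $f$ smooth and closed and $g\in H^{1/2}$. Let $v$ be associated with $f$ as above. Stokes' theorem shows that the closed form
\[
h-\dbar\cE g-(\cE f-v)
\]
belongs to $\Dom\dbar_c$. It is exact by Corollary \ref{cor:Y}(ii), so $[h]=\Phi f$.
\end{proof}

\section{Examples}\label{sec:ex}

For $1\le p\le n-2$, let $h(z)=1+|z|^2-2|z|^4$ and
\[
M_p=\{(z,w)\in\C^p\times\C^{n-p}:|w|^2=h(z)\}.
\]
This is a smooth compact connected hypersurface, of Hartogs type. Its Levi form is positive on the tangent vectors with $dz=0$, which form a space of dimension at least $n-p-1$. Hence $\mu_{p+1}>0$.

At each point, the projection $\Upsilon$ onto the first $p$ eigenvectors satisfies (B) strictly with $q=p+1$, and so does a smooth extension to a neighborhood. A partition of unity shows that $M_p$ satisfies weak $Z(p+1)$. On the other hand, $\mu_p<0$ where $z=0$.

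In particular, let $n=2q\ge4$. Then Theorem \ref{thm:L2} applies to $M_{q-1}$ in degree $q$. By Lemma \ref{lem:Z}, this manifold does not satisfy weak $Y(k)$ for any $k$.

\begin{prop}\label{prop:ex}
On $M_p$, the operator $\dbarb$ has closed range neither in degree $p$ nor in degree $n-p$.
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty(\{|z|<1/8\})$ with $\int\chi=1$. Take $\chi_1\in C_0^\infty(\{|z|<1/2\})$ equal to $1$ for $|z|\le1/4$. Put $d=n-p$ and
\begin{align*}
f_k&=w_1^k\chi\,d\bar z_1\wedge\dots\wedge d\bar z_p,\\
\psi_k&=\chi_1\frac{\bar w_1^k}{|w|^{2k+2d}}\sum_{j=1}^d(-1)^{j-1}\bar w_j\,d\bar w_{[j]}\wedge dw\wedge dz,
\end{align*}
where $d\bar w_{[j]}$ omits $d\bar w_j$. Every $(0,p)$-form on $\C^p$ is $\dbar$-exact, so $f_k$ is $\dbarb$-exact. Apart from the factor $\chi_1$, the form $\psi_k$ is a derivative of the Bochner--Martinelli kernel in $w$. So $\dbarb\psi_k$ is supported in $1/4\le|z|\le1/2$.

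Let $a<b$ be the values of $h$ at $|z|=1/8$ and $|z|=1/4$. Since $h$ increases with $|z|$ for $|z|\le1/2$,
\[
\|f_k\|\le Ca^{k/2},\qquad\|\dbarb\psi_k\|\le Cb^{-k/2}.
\]
Closed range in degree $p$ and Stokes' theorem would give $|\int f_k\wedge\psi_k|\le C(a/b)^{k/2}$. But integration over the spheres $z=\mathrm{const}$ shows that $\int f_k\wedge\psi_k$ is a fixed nonzero multiple of
\[
\int_{|w|=1}|w_1|^{2k}\,d\sigma\asymp k^{1-d}.
\]
This is a contradiction. Since $dz\wedge dw$ trivializes the canonical bundle, $\dbarb$ in degree $n-p$ is the transpose of $\dbarb$ in degree $p$, and its range is not closed either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $r\le q\le n-r$, use Lemma \ref{lem:Z} and Theorem \ref{thm:L2}. Otherwise $p=\min(q,n-q)<r$. Then $M_p$ satisfies weak $Z(r)$, and Proposition \ref{prop:ex} applies. This proves i.

Let $n=2$. If $M$ is pseudoconvex, Theorem \ref{thm:Sob} applies with $q=1$ and $\Upsilon=0$. Conversely, suppose that the range is closed in $C^\infty$ and that $c(x)<0$ at some point $x$. We identify $M$ near $x$ with a hypersurface in $\C^2$.

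Let $f$ be a smooth CR function on $M$, and apply Proposition \ref{prop:fill} to its graph in $\C^{N+1}$. The boundary orientations of $M$ and of the graph correspond, because by Stokes' theorem each is characterized by $\int d^c\vp\wedge dd^c\vp>0$. Hence $f$ extends holomorphically to the positive side at $x$. By Lewy's extension theorem it also extends to the negative side, so it is holomorphic near $x$.

The closed, convex, balanced sets
\[
\{f:|\p^\alpha f(x)|\le j^{|\alpha|+1}\alpha!\text{ for all }\alpha\},\qquad j=1,2,\dots,
\]
therefore exhaust the Fr\'echet space of smooth CR functions. By Baire's theorem there is a single $k$ such that
\begin{equation}\label{eq:baire}
|\p^\alpha f(x)|\le C_\alpha\|f\|_{C^k(M)}\quad\text{for all }\alpha\text{ and all smooth CR functions }f.
\end{equation}
The Levi polynomial provides a holomorphic $g$ with $g(x)=0$, $dg(x)\ne0$, and $\Rre g<0$ on $M\setminus\{x\}$ near $x$. For a cutoff $\chi$ equal to $1$ near $x$, we have $\dbarb(\chi e^{\lambda g})\to0$ in $C^\infty$ as $\lambda\to\infty$. By the open mapping theorem there are CR functions $f_\lambda$ with $f_\lambda-\chi e^{\lambda g}\to0$ in $C^\infty$. Then $\|f_\lambda\|_{C^k}=O(\lambda^k)$, while some derivative of order $k+1$ at $x$ grows like $\lambda^{k+1}$. This contradicts \eqref{eq:baire} and proves ii.
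\end{proof}

An analogue of part ii for $\dbar$ on domains in $\C^2$ is due to Laurent-Thi\'ebaut and Shaw \cite{LS13}.

\end{document}
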